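\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Homeo}{\operatorname{Homeo}_+}
\newcommand{\Int}{\operatorname{int}}

\title[(1,1) non-L-space knots]{A short proof that (1,1) non-L-space knots are persistently foliar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K30, 57R30, 57K10}
\keywords{L-space conjecture, taut foliations, (1,1) knots}

\begin{document}

\begin{abstract}
We give a short proof of Lyu's theorem that (1,1) non-L-space knots in $S^3$ and lens spaces are persistently foliar. We interpolate between the two curves of a (1,1) diagram by a sequence of arc systems, each disjoint from the next, and build the foliation directly from this sequence.
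\end{abstract}

\maketitle

\section{Introduction}

\subsection{The L-space knot conjecture}

According to the L-space conjecture~\cite{BGW,Ju}, an irreducible rational homology sphere should have a co-oriented taut foliation exactly when it is not an L-space. A knot in an L-space is an \emph{L-space knot} if one of its non-trivial surgeries is again an L-space. For other knots one hopes to foliate all non-trivial surgeries at once, in the following sense.

\begin{defn}[\cite{DR}]
A knot with exterior $X$ is \emph{persistently foliar} if, for every slope on $\partial X$ other than the meridian, $X$ has a co-oriented taut foliation that meets $\partial X$ transversely in a linear foliation of that slope.
\end{defn}

We allow irrational slopes. As in~\cite{Lyu}, foliations are $C^0$, and \emph{taut} means that every leaf meets a closed topological transversal. Delman and Roberts~\cite{DR} conjectured that L-space surgeries and reducible surgeries are the only obstructions to a knot in an L-space being persistently foliar.

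\subsection{(1,1) knots}

A (1,1) knot is one that meets each solid torus of a genus one Heegaard splitting in a single trivial arc. Greene, Lewallen and Vafaee~\cite{GLV} determined which of these are L-space knots, and Lyu settled the conjecture for the rest.

\begin{thm}[Lyu~\cite{Lyu}]\label{thm:main}
Let $K$ be a (1,1) knot in $S^3$ or in a lens space. If $K$ is not an L-space knot, then $K$ is persistently foliar.
\end{thm}

Lyu associates two kinds of branched surface to a diagram of $K$. Most of his paper shows that one of them fully carries a lamination. That argument combines an induction on diagrams, several splitting procedures, the laminations constructed in~\cite{Lyu24}, and Li's theory of laminar branched surfaces~\cite{Li02}. Lyu and Nie~\cite{LN} have adapted it to knots in $S^1\times S^2$.

The proof given here needs none of these four ingredients. Its only inputs, apart from elementary topology, are the criterion of~\cite{GLV} and the bigon criterion for curves on surfaces.

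\subsection{Heegaard foliations and chains of arcs}

We use a single branched surface, made of the Heegaard torus and the disks bounded by the curves $\alpha$ and $\beta$ of the diagram. It is the one called $\B'_\alpha$ in~\cite[\S6.2]{Lyu}, and it descends from the Heegaard branched surfaces that Li~\cite{Li24} developed from an idea of S.~Rasmussen. What is new is the way we foliate its neighborhood.

The difficulty lies at two double points. There the cusp along $\alpha$ must pass above the cusp along $\beta$, although at the ordinary crossings it passes below. We join $\alpha$ to $\beta$ by a chain of arc systems issuing from these two points, each otherwise disjoint from the next. To the $i$-th system we attach a homeomorphism $g_i$ of $\R$ whose support overlaps only those of $g_{i-1}$ and $g_{i+1}$. Systems that cross then have commuting homeomorphisms, so we obtain a flat bundle. A small path around either double point meets the systems in order, and this lifts one cusp past the other.

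Several of these ideas have close antecedents. Sequences of disjoint arcs were used to build foliations by Roberts~\cite{Ro} and by Li and Roberts~\cite{LR}. Our Lemma~\ref{lem:chain} is a two-endpoint version of a lemma of Honda, Kazez and Mati\'c~\cite[\S5]{HKM}, proved by arc surgery in the manner of~\cite{Ha}. Labelling crossing curves by commuting elements comes from Crisp and Wiest~\cite{CW}, and homeomorphisms with chained supports are studied in~\cite{KKL}. Pushing holonomy in the branch direction is the method of~\cite{Li02}. Lemma~\ref{lem:conj} and the filling of a region with two meridional cusps are variants of arguments of Gabai~\cite{Ga}; see also~\cite{DR}. Cancelling a boundary circle against a cusp is an idea of Lyu~\cite[\S3.2]{Lyu}. Each of these steps is proved below in the form we need.

\medskip
\textbf{Organisation of this paper.} Section~\ref{sec:prep} collects facts about diagrams and branched surfaces. Section~\ref{sec:model} defines the branched surface and reduces Theorem~\ref{thm:main} to Proposition~\ref{prop:main}. Section~\ref{sec:chain} constructs the chain of arcs, and Section~\ref{sec:foliate} uses it to prove the proposition.

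\section{Preparations}\label{sec:prep}

\subsection{(1,1) knots and (1,1) diagrams}\label{subsec:diagrams}

Let $(\Sigma,\alpha,\beta,z,w)$ be a (1,1) diagram of $K$. The curve $\alpha$ bounds a disk $D_\alpha$ in the solid torus below the Heegaard torus $\Sigma$, and $\beta$ bounds a disk $D_\beta$ in the solid torus above. Cutting along these disks gives two balls, and $K$ consists of a trivial arc from $z$ to $w$ in each. The curves divide $\Sigma$ into faces, edges and vertices.

We take the diagram to be \emph{reduced}: every bigon contains $z$ or $w$. The bigon criterion~\cite[Lemma 1.8]{FM} then gives:
\begin{equation}\label{eq:lifts}
\parbox{0.8\textwidth}{in the universal cover of $\Sigma-\{z,w\}$, a lift of $\alpha$ and a lift of $\beta$ meet in at most one point.}
\end{equation}

Cut $\Sigma$ along $\alpha$ to get an annulus. An edge of $\beta$ is \emph{vertical} if it crosses this annulus, and a \emph{rainbow} otherwise. Vertical edges exist because $\alpha\cdot\beta\ne0$. The two sides of $\alpha$ have equally many rainbows, and an innermost rainbow cuts off a bigon containing a basepoint. So if there are any rainbows, those on one side are nested around a bigon face $W\ni w$, and those on the other side around a bigon face $Z\ni z$. The same applies with $\alpha$ and $\beta$ exchanged. In particular $W$ and $Z$ lie on opposite sides of $\alpha$ and on opposite sides of $\beta$.

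Two rainbows around the same basepoint are \emph{inconsistent} if they run in opposite directions when $\beta$ is oriented. Equivalently, the disks they cut off lie on opposite sides of $\beta$.

\begin{thm}[{\cite[Theorem 1.2]{GLV}}]
A reduced (1,1) diagram in $S^3$ or a lens space represents an L-space knot if and only if it has no inconsistent pair of rainbows.
\end{thm}

From now on $K$ is not an L-space knot, and we name the basepoints so that there is an inconsistent pair around $w$. Call the sides of each curve its \emph{front} and \emph{back}, so that $W$ lies behind $\alpha$ and in front of $\beta$. Then $Z$ lies in front of $\alpha$ and behind $\beta$.

List the rainbows around $w$ from the inside out as $\beta_0,\beta_1,\dots$, and let $\beta_n$ be the first that is inconsistent with $\beta_0$. It cuts off a disk
\[
S=W\cup S_1\cup\dots\cup S_n\qquad(n\ge1),
\]
where $S_i$ is the square face between $\beta_{i-1}$ and $\beta_i$. Write $\partial S=\alpha_S\cup\beta_n$, and call the two corners of $S$ $x_+$ and $x_-$. The disk $S$ lies behind $\alpha_S$. Each $S_i$ lies behind $\beta_{i-1}$. It lies in front of $\beta_i$ if $i<n$, whereas $S_n$ lies behind $\beta_n$.

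The next lemma is needed only in the last step of the proof. The curve in (b) is a carrying curve in the sense of~\cite{Lyu24}.

\begin{lem}\label{lem:exit}
After exchanging $\alpha$ and $\beta$ if necessary, one of the following holds.
\begin{enumerate}
\item[(a)] The $\alpha$-edge of $Z$ is not contained in $\alpha_S$.
\item[(b)] There is an oriented simple closed curve $\delta\subset\Sigma-(S\cup Z\cup\beta)$ that crosses $\alpha$, and always does so from back to front.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose (a) fails. The $\alpha$-edge of $Z$ is behind $\beta$ at both ends, so it is an edge of $S_n$. Number the vertices cyclically along $\alpha$ so that $\beta_i$ joins $-i$ to $i+1$ and this edge is $[n,n+1]$. There are at least $n+1$ rainbows around $z$, and they join $n-i$ to $n+1+i$ for $i=0,1,\dots$. Hence the face across the edge $[0,1]$ from $W$ is a square between two of them, and it lies in front of both its $\alpha$-edges. These two edges are the first two rainbows of $\alpha$ around $w$. They are inconsistent, since $W$ lies behind the first. So exchanging $\alpha$ and $\beta$ makes $n=1$.

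We may therefore assume that $n=1$ and that (a) still fails. Then $W$ and $Z$ share a vertex. Cut $\Sigma$ along $\beta$, and renumber the vertices along $\beta$ so that the $\beta$-edges of $W$ and $Z$ are $[0,1]$ and $[1,2]$. If $\alpha$ has $q$ rainbows on each side, they join $-i$ to $i+1$ and $1-i$ to $2+i$, for $0\le i<q$. Their union is a proper subset of $\alpha$ whose only endpoints are $1-q$ and $q+1$, so it is a single arc. The vertical edges of $\alpha$ are thus consecutive along $\alpha$, and so they all cross the annulus in the same direction.

Let $\delta$ be a suitably oriented core of the annulus that meets each vertical edge once and misses the disks cut off by rainbows. These disks contain $W$ and $Z$. They also contain $S_1$, whose $\alpha$-edges are rainbows.
\end{proof}

\subsection{Branched surfaces}

Consider a simple 2-complex $\B$ in an oriented 3-manifold, with co-oriented faces. For local complementary regions near a point of $\B$, write $U<U'$ if the face between them is co-oriented from $U$ to $U'$. If this is a linear order near every point, then $\B$ is a co-oriented branched surface. Along an edge where three faces meet, we call the face between the first and last regions \emph{thick} and the other two \emph{thin}. The middle region has a cusp there.

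The fibered neighborhood $N=N(\B)$ is a union of \emph{boxes} $(\text{face})\times I$, with fibers oriented by the co-orientation. Along such an edge the side of the thick box is divided into three strips. The outer two are glued to the thin boxes, and the middle one is part of a \emph{cusp annulus}. Near a double point, $N$ is modelled on a subset of $D^2\times I$ with the product foliation. The two cusps there occur in the same order as the two middle regions.

A foliation of $N$ is \emph{horizontal} if it is transverse to the fibers and tangent to the horizontal boundary $\partial_hN$. We also allow \emph{holes}, made by deleting $(\text{open disk})\times I$ from a box. The \emph{vertical annuli} are the cusp annuli, the annuli over $\partial\B$, and the boundaries of holes. Each has a \emph{holonomy} in $\Homeo(I)$, defined up to conjugacy, which we take along the boundary orientation of the leaves. A hole with trivial holonomy can be filled in.

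A \emph{route} is a path in $\B$ that avoids vertices and holes, and passes from a thin face to the thick face whenever it crosses an edge with three faces. The leaves of a horizontal foliation carry any interval in the initial fiber along the whole of a route.

\begin{con}[Regluing]\label{con:reglue}
Suppose an embedded route carries an interval $J$ in a vertical annulus $A$ to an interval $J'$ in another vertical annulus $A'$. Given $\phi\in\Homeo(J)$, cut $N$ along the vertical rectangle swept out by $J$, and reglue by the leaf-preserving extension of $\phi$. This map is isotopic to the identity along the fibers, so the result is a new horizontal foliation of the same space.

The boundary orientations of $A$ and $A'$ cross the rectangle in opposite directions. So the holonomy of $A$ is composed with $\phi^{-1}$, and that of $A'$ with the copy of $\phi$ on $J'$, both extended by the identity. No other vertical annulus is affected. Taking $J$ to be a whole fiber of $A$, we can give $A$ any holonomy at the expense of $A'$.
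\end{con}

\section{The branched surface model}\label{sec:model}

\subsection{The modified Heegaard branched surface}

Let $\Delta_z\subset Z$ be a small open disk around $z$, and put
\[
\B=\bigl(\Sigma-(\Int W\cup\Delta_z)\bigr)\cup D_\alpha\cup D_\beta .
\]
Co-orient $S_1,\dots,S_n$ downwards and the other faces of $\Sigma$ upwards. Co-orient $D_\alpha$ from front to back, and $D_\beta$ from back to front.

Near a vertex, let $L_f,L_b$ be the regions below $\Sigma$ in front of and behind $D_\alpha$. Let $U_f,U_b$ be the regions above $\Sigma$ in front of and behind $D_\beta$. They are ordered as follows:
\begin{equation}\label{eq:orders}
\begin{array}{ll}
L_f<L_b<U_b<U_f&\text{at vertices outside }S,\\
L_f<U_b<L_b<U_f&\text{at }x_+\text{ and }x_-,\\
L_f<U_b<U_f<L_b&\text{at the ends of }\beta_i,\ 0<i<n,\\
L_f<U_b<U_f=L_b&\text{at the ends of }\beta_0.
\end{array}
\end{equation}
So $\B$ is a co-oriented branched surface. Along an edge not in $S$, the thick face is the face of $\Sigma$ in front of the edge. Along the $\alpha$-edges of each $S_i$ it is $D_\alpha$, and along $\beta_n$ it is $D_\beta$. Only two faces meet along each edge of $W$; in particular $D_\beta$ continues smoothly into $S_1$.

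Let $A_z$ be the vertical annulus over $\partial\Delta_z$. Call a component of $\partial_hN$ \emph{positive} if the co-orientation points out of $N$ along it, and \emph{negative} otherwise.

\begin{lem}\label{lem:boundary}
The complement of $N$ is a regular neighborhood of $K$. The torus $\partial N$ consists of eight meridional annuli, in the cyclic order
\[
A_z,\ H_1,\ C_z,\ H_2,\ C_\beta,\ H_3,\ C_\alpha,\ H_4 .
\]
Here $H_1,H_3$ are positive and $H_2,H_4$ are negative. The cusp annuli $C_z$ and $C_\beta$ each run along an $\alpha$-edge of $S_n$, and the cusp annulus $C_\alpha$ runs along $\beta_n$. The fibers over $S_n$ go from $H_2$ to $H_3$.
\end{lem}

\begin{proof}
The complement of $\B$ consists of the two balls, joined through the openings $W$ and $\Delta_z$. This proves the first statement. A curve on either boundary sphere that separates the two openings is a meridian. We regard the cusps as the circles on these spheres that separate the positive part from the negative part.

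On the upper sphere, the negative part consists of the back of $D_\beta$ and the faces $S_i$. For $i<n$, the face $S_i$ is attached to the back of $D_\beta$ along the single edge $\beta_{i-1}$. The face $S_n$ is attached along both $\beta_{n-1}$ and $\beta_n$. So the negative part is an annulus $H_2$, and each of its boundary circles contains an $\alpha$-edge of $S_n$. Such an edge is a rainbow of $\alpha$ behind $\beta$, so it surrounds $z$ and not $w$. Thus $H_2$ separates the openings. Let $C_z$ be its boundary circle nearer to $z$, let $C_\beta$ be the other, and let $H_1$ be the annulus between $C_z$ and $\Delta_z$.

On the lower sphere, the positive part consists of the back of $D_\alpha$ and the faces $S_i$. The back of $D_\alpha$ and $S$ are disks joined along $\alpha_S$, and $W$ lies in the interior of their union. So the positive part is an annulus from $\partial W$ to a circle $C_\alpha\supset\beta_n$. Together with the annulus between $C_\beta$ and $\partial W$ on the upper sphere, it forms $H_3$. What remains is $H_4$.
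\end{proof}

\subsection{From horizontal foliations to taut foliations}

The fibers of $A_z$ point from $H_4$ to $H_1$, and those of $C_\beta$ point from $H_3$ to $H_2$. These are opposite directions around $\partial N$. Hence the boundary orientations of $A_z$ and $C_\beta$ are opposite orientations of the meridian.

Sections~\ref{sec:chain} and~\ref{sec:foliate} prove the following.

\begin{prop}\label{prop:main}
Let $h_1,h_2\in\Homeo(I)$. There is a horizontal foliation of $N$, without holes, in which two closed leaves divide $C_\beta$ into annuli $C^-,C^0,C^+$, listed from $H_3$ to $H_2$, such that:
\begin{enumerate}
\item[(i)] $C_z$ and $C^+$ have trivial holonomy;
\item[(ii)] $C_\alpha$ and $C^-$ have holonomies $h_1$ and $h_2$;
\item[(iii)] the holonomy of $C^0$ is conjugate to the inverse of that of $A_z$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
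Choose the exterior $X$ so that $X-\Int N$ is a collar $R\times S^1$. Here $R$ is an annulus, $S^1$ is the meridian, and each annulus of Lemma~\ref{lem:boundary} is the product of $S^1$ with an arc of $\partial R$.

Join the arcs corresponding to $A_z$ and $C^0$ by a band in $R$ that runs alongside $H_1,C_z,H_2,C^+$. By (iii), the foliation of $N$ extends as a product over $(\text{band})\times S^1$. Let $N'$ be the union of $N$ with this piece. The rest of $R$ consists of a square $P$, whose vertical sides correspond to $C_z$ and $C^+$, and a square with a hole $Q$, whose vertical sides correspond to $C_\alpha$ and $C^-$. By (i), the foliation extends over $P\times S^1$ by horizontal annuli.

Write $Q$ as $[-1,1]^2$ minus a round open disk, with coordinates $(s,t)$ and vertical sides $s=\pm1$. Let $\lambda$ be the angle on the inner circle and $\theta$ the angle on $S^1$. Given $\rho\in\R$, choose a smooth closed 1-form $\xi$ on $Q$ that vanishes near the vertical sides and satisfies $\xi+dt/(1-t^2)=\rho\,d\lambda$ on the inner circle. The form
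\[
(1-t^2)(d\theta+\xi)+dt
\]
is nowhere zero, and is a multiple of a closed form where $|t|<1$. It therefore defines a co-oriented foliation of $Q\times S^1$. The annuli $t=\pm1$ are leaves, and every other leaf covers $Q\cap\{|t|<1\}$. The annuli $s=\pm1$ are foliated as suspensions; let $h_1,h_2$ be their holonomies, taken in the directions used for $C_\alpha$ and $C^-$. By (ii), we can glue this foliation to that of $N'$.

We obtain a co-oriented foliation of $X$ that is transverse to $\partial X$ and is given there by $d\theta+\rho\,d\lambda=0$. As $\rho$ varies, this gives every slope except the meridian.

It remains to check tautness. Every leaf meets a fiber of $N'$, and every such fiber goes from the top of $P\times S^1$ or $Q\times S^1$ to the bottom of one of them. Each of these two regions can be crossed from bottom to top by a positive transversal. The fibers of the band go from $Q$ to $P$, and the fibers over $S_n$ go from $P$ to $Q$. So every fiber lies on a loop made of positive transversals and paths in leaves. Tilting the leafwise paths turns this loop into a closed transversal meeting the same leaves.
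\end{proof}

\section{Chains of walls}\label{sec:chain}

Let $F$ be a compact oriented surface with two marked points $x_+,x_-\in\partial F$. All arcs are piecewise linear.

\begin{defn}
A \emph{wall} is a co-oriented union of disjoint, properly embedded arcs that has $x_+$ and $x_-$ among its endpoints. Its co-orientation must point to the left as one leaves $x_+$, and to the right as one leaves $x_-$. A \emph{pair} is a wall $b=b_+\cup b_-$ with exactly two arcs, where $x_\pm\in b_\pm$.

A wall $r'$ is \emph{ahead of} a wall $r$ if it leaves $x_+$ to the left of $r$ and leaves $x_-$ to the right of $r$. We write $r\prec r'$ if in addition $r\cap r'=\{x_+,x_-\}$. A \emph{chain} is a sequence of walls $r_0\prec r_1\prec\dots\prec r_m$.
\end{defn}

\begin{lem}\label{lem:chain}
Let $a$ be a wall with one arc, and let $b$ be a pair that is ahead of $a$ and transverse to it. Suppose that
\begin{itemize}
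\item[$(*)$] in the universal cover of $F$, each lift of $a$ meets each lift of $b_\pm$ in at most one point, endpoints included.
\end{itemize}
Then there is a chain from $a$ to $b$.
\end{lem}

\begin{proof}
We use induction on the number $k$ of interior crossings of $a$ and $b$. If $k=0$, then $a\prec b$. Otherwise it suffices to find a pair $r$ that satisfies the hypotheses with fewer than $k$ crossings, together with a chain from $r$ to $b$.

Let $u_\pm$ be the subarc of $a$ from $x_\pm$ to the first crossing $y_\pm$. Define $c_+$ by following $u_+$, turning left at $y_+$, and following $b$ to an endpoint. Push this path slightly to its left, keeping its initial point fixed. Define $c_-$ in the same way from $u_-$, with right in place of left. Then $c_\pm$ starts between $a$ and $b_\pm$, and its interior misses $b$. We write $b_-'$ and $b_-''$ for copies of $b_-$ that start at $x_-$ and are pushed to the side facing $a$, with $b_-''$ the closer to $b_-$. These copies are always taken close enough to $b_-$ to miss the other arcs being constructed.

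\smallskip
\textbf{Case 1: $y_+\in b_-$ and $y_-\in b_+$.} The path $c_+$ runs along $u_+$ and $b_-$, and $c_-$ runs along $u_-$ and $b_+$. They could meet only near $x_\pm$. If $c_+$ follows $b_-$ towards $x_-$, it arrives on the side of $b_-$ away from $a$, and we let it end on $\partial F$ just beyond $x_-$. It then misses $c_-$, which starts on the other side of $b_-$. The same holds at $x_+$. So $r=c_+\cup c_-$ is a pair, and $r\prec b$.

\smallskip
In the remaining cases we may assume by symmetry that $y_+\in b_+$.

\smallskip
\textbf{Case 2: $c_+$ follows $b_+$ away from $x_+$.} Then $r=c_+\cup b_-'$ is a pair, and $r\prec b$.

\smallskip
\textbf{Case 3: $c_+$ follows $b_+$ back to $x_+$.} Now $c_+$ is an embedded loop $\ell$ that meets $b\cup\partial F$ only at $x_+$. Both its ends lie to the right of $b_+$, with the initial end to the right of the final end. For any such loop, let $\hat\ell$ be the arc obtained by sliding its final point a little along $\partial F$, across $b_+$. Put $r=\hat\ell\cup b_-'$.

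To find a chain from $r$ to $b$, let $\Omega$ be the component of $F-(\ell\cup b)$ that contains the angle between the two ends of $\ell$. Suppose first that $\Omega$ meets $\partial F$. Choose an arc $d$ that leaves $x_+$ in this angle and runs through $\Omega$ to $\partial F$. Then
\[
r\prec d\cup b_-''\prec b .
\]

Now suppose $\Omega$ misses $\partial F$. Each side of $b_\pm$ leads to $\partial F$ in the complement of $\ell\cup b$, and so does the outer side of $\ell$. Hence $\overline\Omega$ is a surface bounded by $\ell$ alone. By $(*)$ the loop $\ell$ is not null-homotopic, so $\overline\Omega$ has positive genus. Choose a non-separating embedded loop $\ell'$ in $\Omega\cup\{x_+\}$, based at $x_+$, with its initial end on the right. Slide its final point less far than that of $\ell$. Then $r\prec\hat\ell'\cup b_-''$. The inner side of $\ell'$ is connected to its outer side, and hence to $\partial F$, in the complement of $\ell'\cup b$. So the previous paragraph applies to $\ell'$ and completes the chain.

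\smallskip
In all three cases $r$ is ahead of $a$. Each arc of $r$ other than $b_-'$ follows $a$ without crossing it, and then follows part of an arc $b_\epsilon$ of $b$. It omits the crossing at which it turned, so it has fewer crossings than $b_\epsilon$. Thus $r$ has fewer than $k$ crossings. A lift of this arc meets only those lifts of $a$ that meet the corresponding lift of $b_\epsilon$. It meets each at most once, its initial point taking the place of the omitted crossing. So $r$ satisfies $(*)$.
\end{proof}

We apply the lemma to
\[
F=\Sigma-(\Int S\cup\Delta_z),\qquad a=\overline{\alpha-S},\qquad \beta'=\overline{\beta-S}.
\]
At each corner $x_\pm$, the quadrant between $a$ and $\beta'$ is opposite $S$, so it lies in front of both curves. Name the corners so that $\beta'$ leaves $x_+$ to the left of $a$. Since $S$ is a bigon, $\beta'$ then leaves $x_-$ to the right of $a$. Co-orient $a$ from back to front and $\beta'$ from front to back. Both are then walls, and $\beta'$ is ahead of $a$.

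\begin{cor}\label{cor:chain}
There is a chain $a=r_0\prec r_1\prec\dots\prec r_m=\beta'$ with $m\ge2$.
\end{cor}

\begin{proof}
No arc of $\beta'$ joins $x_+$ to $x_-$, since with $\beta_n$ it would form a closed curve missing $\beta_0$. So the arcs of $\beta'$ at $x_+$ and $x_-$ form a pair. Push them to their front, fixing $x_\pm$, to get a pair $b\prec\beta'$. As $F$ is a deformation retract of $\Sigma-\{z,w\}$, condition $(*)$ follows from~\eqref{eq:lifts}.
\end{proof}

\section{Foliating the branched surface}\label{sec:foliate}

\subsection{A foliation with holes}

\begin{lem}\label{lem:holes}
There is a horizontal foliation of $N$ with one hole in each of the faces $D_\alpha,D_\beta,S_1,\dots,S_n$, and no other holes.
\end{lem}

\begin{proof}
Take the chain of Corollary~\ref{cor:chain}, in general position away from $x_\pm$. For $0\le i\le m$, choose $g_i\in\Homeo(\R)$ with
\[
g_i=\mathrm{id}\ \text{ outside }[4i-4,\,4i+4],\qquad g_i(4i-3)=4i+3 .
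\]
Cut $(F-\{x_\pm\})\times\R$ along each $r_i\times\R$. Reglue so that height $t$ becomes $g_i(t)$ on crossing $r_i$ in the direction of its co-orientation. If $r_i$ crosses $r_j$, then $|i-j|\ge2$, so $g_i$ and $g_j$ commute. We therefore get a flat $\R$-bundle. It extends over $x_\pm$, since these boundary points have simply connected deleted neighborhoods.

Over each component of the complement of the walls, keep the heights in $[-3,4m+3]$. For $0<i<m$, the map $g_i$ fixes both ends of this interval. So we obtain a horizontally foliated box over each face of $F$. Along $a$ and $\beta'$, the box behind is glued to part of the side of the box in front. We divide that side as follows, using heights in front:
\[
\begin{array}{c|c|c|c}
&\text{box behind}&\text{cusp}&\text{reserved for the disk}\\ \hline
a&[3,\,4m+3]&[2,\,3]&[-3,\,2]\\
\beta'&[-3,\,4m-3]&[4m-3,\,4m-2]&[4m-2,\,4m+3]
\end{array}
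\]
The walls that cross $a$ have index at least $2$, so they fix all heights below $4$. The walls that cross $\beta'$ have index at most $m-2$, so they fix all heights above $4m-4$. Hence these strips are bounded by leaves.

We compare this with~\eqref{eq:orders}. The cusp along $a$ belongs to the region $L_b$, and the cusp along $\beta'$ to $U_b$. At a crossing of $a$ and $\beta'$ the first lies below the second, as required.

At $x_\pm$, a small path from $a$ to $\beta'$ through the quadrant between them crosses $r_1,\dots,r_{m-1}$ in order, each in the direction of its co-orientation. If $t>4i-3$, then $g_i(t)>4i+3>4(i+1)-3$. By induction,
\[
g_{m-1}\circ\dots\circ g_1\bigl([2,3]\bigr)\subset(4m-1,\,4m].
\]
So at $x_\pm$ the cusp along $a$ lies above the cusp along $\beta'$, again as required. At each other vertex of $S$, only one cusp runs through the boxes we have built, so there is no order to check.

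Our boxes are thus glued in the same pattern as the boxes of $N$ over the faces of $F$. Identify the two so that, near each vertex, our foliation is the restriction of the product foliation of the local model. Use that model to extend the foliation over a neighborhood of each vertex. Extend it along the remaining edges, one strip at a time. The sides of the boxes over $D_\alpha,D_\beta,S_1,\dots,S_n$ are now foliated, and we extend inwards over a collar of each.
\end{proof}

\subsection{Filling the holes}

We need one fact about homeomorphisms of an interval.

\begin{lem}\label{lem:conj}
Let $f\in\Homeo(I)$, and let $J\subset\Int I$ be a compact interval. There is $\phi\in\Homeo(I)$, supported in $J$, such that $f\circ\phi$ is conjugate to $\phi|_J$ by an increasing homeomorphism $I\to J$.
\end{lem}

\begin{proof}
Identify $I$ with $[0,1]$ so that $J$ and $f(J)$ have total length at most $\frac12$. Let $e\colon I\to J$ be the increasing homeomorphism for which $e+f\circ e$ is affine. Both summands are increasing and the slope is at most $\frac12$, so $e$ and $f\circ e$ are $\frac12$-Lipschitz.

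For $\psi\in\Homeo(I)$, let $e_*\psi$ equal $e\psi e^{-1}$ on $J$ and the identity elsewhere. The map $\psi\mapsto f\circ e_*\psi$ is then a $\frac12$-contraction of $\Homeo(I)$ for the complete metric
\[
\sup|\psi-\psi'|+\sup|\psi^{-1}-\psi'^{-1}|.
\]
Let $\psi$ be its fixed point, and take $\phi=e_*\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Start with the foliation of Lemma~\ref{lem:holes}. There is a route from $D_\beta$ into $S_1$, and from each $S_i$ into $D_\alpha$. By Construction~\ref{con:reglue}, we can trivialize and fill every hole except the one in $D_\alpha$.

By Lemma~\ref{lem:boundary}, each cusp annulus runs along an edge whose thick face is $D_\alpha$ or $D_\beta$. So each has a route to the remaining hole, and we can prescribe all three cusp holonomies. We do this so that $C_\beta$ is divided into $C^-,C^0,C^+$, conditions (i) and (ii) hold, and $C^0$ has trivial holonomy. We finish according to the two cases of Lemma~\ref{lem:exit}.

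\smallskip
\textbf{Case (a).} The $\alpha$-edge of $Z$ is not in $S$, so its thick face is $Z$. Thus there is a route from $D_\alpha$ into $Z$ that ends on $A_z$. Use it to trivialize and fill the last hole, and let $f$ be the resulting holonomy of $A_z$.

A route from $C^0$ through $D_\alpha$ and $Z$ carries a fiber of $C^0$ to an interval $J$ in a fiber of $A_z$. This interval avoids the ends of the fiber, because a cusp lies in the interior of the fiber of the thick face. Reglue along this route by the homeomorphism $\phi$ of Lemma~\ref{lem:conj}. The holonomies of $C^0$ and $A_z$ become $(\phi|_J)^{-1}$ and $f\circ\phi$, which gives (iii).

\smallskip
\textbf{Case (b).} First use a route from $C^0$ to the hole to arrange (iii). This does not affect $A_z$.

The curve $\delta$ is a closed route. Take a route from the hole in $D_\alpha$ to a point $p\in\delta\cap\alpha$, and continue it around $\delta$ forever. Let $I_p$ be the fiber of the thick face at $p$, and let $J\subset I_p$ be the interval coming from $D_\alpha$. Going once around $\delta$ gives an embedding $\iota\colon I_p\to I_p$. Its image lies in the interval coming from the other thin face, and so misses $J$. Hence the intervals $J,\iota(J),\iota^2(J),\dots$ are pairwise disjoint, and a fiber of the hole sweeps out an embedded infinite strip.

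Cut $N$ along the fibers over this route. Reglue as in Construction~\ref{con:reglue} on the strip, so as to cancel the holonomy of the hole, and by the identity off the strip. The regluing map is a homeomorphism, because in each fiber the lengths of the disjoint intervals tend to zero. The strip meets no other vertical annulus. We can therefore fill the hole without disturbing (i), (ii) or (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGW} S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

\bibitem{CW} J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem{DR} C.~Delman and R.~Roberts, \emph{Taut foliations from double-diamond replacements}, Contemp. Math. \textbf{760} (2020); arXiv:1907.01899.

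\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ga} D.~Gabai, \emph{Taut foliations of 3-manifolds and suspensions of $S^1$}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem{GLV} J.~E.~Greene, S.~Lewallen and F.~Vafaee, \emph{(1,1) L-space knots}, Compos. Math. \textbf{154} (2018).

\bibitem{Ha} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991).

\bibitem{HKM} K.~Honda, W.~H.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007).

\bibitem{Ju} A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, in: New ideas in low dimensional topology, World Scientific, 2015.

\bibitem{KKL} S.-h.~Kim, T.~Koberda and Y.~Lodha, \emph{Chain groups of homeomorphisms of the interval}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

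\bibitem{Li02} T.~Li, \emph{Laminar branched surfaces in 3-manifolds}, Geom. Topol. \textbf{6} (2002).

\bibitem{Li24} T.~Li, \emph{Taut foliations of 3-manifolds with Heegaard genus 2}, Duke Math. J. \textbf{173} (2024).

\bibitem{LR} T.~Li and R.~Roberts, \emph{Taut foliations in knot complements}, Pacific J. Math. \textbf{269} (2014).

\bibitem{Lyu24} Q.~Lyu, \emph{The knot meridians of (1,1)-knot complements are CTF-detected}, arXiv:2410.20013.

\bibitem{Lyu} Q.~Lyu, \emph{(1,1) non-L-space knots are persistently foliar}, arXiv:2510.11533.

\bibitem{LN} Q.~Lyu and Z.~Nie, \emph{L-space surgeries on (1,1)-knots in $S^1\times S^2$}, arXiv:2608.30925.

\bibitem{Ro} R.~Roberts, \emph{Taut foliations in punctured surface bundles, I}, Proc. London Math. Soc. \textbf{82} (2001).

\end{thebibliography}

\end{document}
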